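\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}

\newcommand{\ir}{\mathrm{i}}
\newcommand{\eE}{\mathrm{e}}
\newcommand{\Tb}{\boldsymbol{T}}
\newcommand{\Ib}{\boldsymbol{I}}
\newcommand{\Jb}{\boldsymbol{J}}
\newcommand{\Kb}{\boldsymbol{K}}
\newcommand{\Fb}{\boldsymbol{F}}
\newcommand{\tb}{\boldsymbol{t}}
\newcommand{\tbt}{\tilde{\boldsymbol{t}}}
\newcommand{\xb}{\boldsymbol{x}}
\newcommand{\xbt}{\tilde{\boldsymbol{x}}}
\newcommand{\yb}{\boldsymbol{y}}
\newcommand{\zb}{\boldsymbol{z}}
\newcommand{\ab}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\cb}{\boldsymbol{c}}
\newcommand{\db}{\boldsymbol{d}}
\newcommand{\vac}{{\circ}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
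\newcommand{\tile}[1]{\{\mathsf{#1}\}}
\newcommand{\pA}{\mathsf{pA}_N(\alpha,\beta)}
\newcommand{\stan}{\mathsf{W}_{N,d,v}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\im}{im}

\title{\bf Fusion hierarchies and their closure for the $A_2^{(1)}$ models:\\
a proof by $3\times3$ determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Morin-Duchesne, Pearce and Rasmussen showed that the fused transfer tangles of the
$A_2^{(1)}$ loop model obey a fusion hierarchy, a $T$-system and a $Y$-system, and that these
close at roots of unity. We give a simpler proof, valid in the diagrammatic algebra and hence
for the loop and vertex models alike. The hierarchy follows from two local identities and a
count of monomials. It identifies the fused tangles with the $3\times3$ minors of a single
sequence of vectors. At a root of unity, this sequence is periodic up to a $3\times3$ matrix
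$M$. The closure of the hierarchy is then a formula for the traces of $M^{\pm1}$, and the
closure of the $Y$-system is a formula for their characteristic polynomials.

\medskip\noindent
\textbf{Keywords:} Loop models, fusion, $T$-systems, $Y$-systems, roots of unity, monodromy
\end{abstract}

\tableofcontents

\section{Introduction}

The spectrum of a Yang-Baxter integrable lattice model~\cite{Baxter} is governed by functional
equations for its commuting transfer matrices. For $s\ell(2)$ models, fusion hierarchies go
back to~\cite{BR89}, and $Y$- and $T$-systems to~\cite{Z91,KP92}. Higher-rank versions are
found in~\cite{KNS94,ZP95}. For vertex and loop models these systems are infinite, but at
roots of unity they can be closed by extra relations. For $s\ell(2)$, see
\cite{KSS98,MDPR14,FMDP19}.

The $A_2^{(1)}$ loop model of Warnaar and Nienhuis~\cite{WN93} was treated by Morin-Duchesne,
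Pearce and Rasmussen~\cite{MDPR}. Their main result has four parts, each with its own proof.
The hierarchy is obtained by expanding explicit Wenzl-Jones projectors and telescoping a
$q$-binomial sum. The $T$-system is obtained by induction. The closure of the hierarchy is
obtained by introducing inhomogeneities and interpolating at $2N+1$ points, and is extended by
two more inductions. The closure of the $Y$-system is obtained by a chain of substitutions.
Analogous results were later found for the dilute $A_2^{(2)}$ models~\cite{MDP19,BMDSA}. In
\cite{BMDSA}, the hierarchy is taken as the definition of the fused tangles. Polynomiality then
needs a separate proof, and closure is again checked at finitely many points.

In this paper, we prove all four parts, stated as Propositions~\ref{prop:FH}
to~\ref{prop:cloY}, for every size $N$, every fugacity $\alpha$ and every root of unity
considered in~\cite{MDPR}. No formula for a projector, no inhomogeneity and no interpolation
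is needed. The only property of the model that we quote is the Yang-Baxter
equation~\cite{WN93}, and no result of~\cite{MDPR} is assumed. We also prove two facts that are
used there without proof: the fused tangles are Laurent polynomials, and they stay finite at
the roots of unity, where the projectors can have poles.

The tools are not new. Fusion through invariant subspaces is due to Kulish, Reshetikhin and
Sklyanin~\cite{KRS81}, and functional relations are tied to exact sequences in~\cite{KNS94}.
The triangle and its push-through relations are taken from~\cite{MDPR}, and are reproved here.
Krichever, Lipan, Wiegmann and Zabrodin~\cite{KLWZ} wrote transfer matrix eigenvalues at
generic $q$ as determinants of fixed size and read the $T$-system as a Pl\"ucker relation; see
also~\cite{BHK02} for $s\ell(3)$. The monodromy of a periodic difference equation is classical,
and is familiar from twisted polygons and friezes~\cite{OST10,MGOST}. What we add is to solve
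the difference equation over the algebra of transfer tangles itself, so that no $Q$-operator or
Bethe ansatz is required, and to recognise both closure relations as identities for its
monodromy.

Section~\ref{sec:model} recalls the model, and Section~\ref{sec:calculus} sets up the local
relations and the fused face operators. The functional relations are stated in
Section~\ref{sec:relations} and proved in Appendix~\ref{app:proofs}.
Section~\ref{sec:conclusion} contains some closing remarks.

\section{The $A_2^{(1)}$ models and their diagrammatic algebra}\label{sec:model}

\subsection{The loop model}

Let $\sin\lambda\neq0$ and $N\ge1$, and set
\begin{equation}
q=\eE^{\ir\lambda},\qquad \beta=q+q^{-1},\qquad s_k=\frac{\sin(u+k\lambda)}{\sin\lambda},
\qquad f_k=(s_k)^N,\qquad \sigma=(-1)^N .
\end{equation}
A subscript $k$ on a face operator or transfer tangle likewise means that $u$ is replaced by
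$u+k\lambda$. A tile is a square with nodes $\mathsf{n,e,s,w}$ on its top, right, bottom and
left edges. We name it by the pairs of nodes joined by loop segments, the other nodes being
vacant. The elementary face operators of types $(1,0)$ and $(0,1)$ are
\begin{subequations}\label{eq:faces}
\begin{align}
A(u)&=-s_{-1}\big(\varnothing+\tile{wn,se}\big)+\tile{wn}+\tile{se}
      +s_0\big(\tile{ns}+\tile{we}+\tile{ws,ne}\big),\\
B(u)&=s_{0}\big(\varnothing+\tile{ws,ne}\big)+\tile{ws}+\tile{ne}
      -s_{-1}\big(\tile{ns}+\tile{we}+\tile{wn,se}\big).
\end{align}
\end{subequations}
A quarter turn maps $A(u)$ to $B(\lambda-u)$, and so does the reflection exchanging top and
bottom.

\subsection{Diagrammatic algebra and standard modules}

A \emph{tangle} is a linear combination of diagrams of non-crossing loop segments and
vacancies. When tangles are glued, a contractible loop gives a factor $\beta$, a
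non-contractible loop gives $\alpha$, and a segment meeting a vacancy gives $0$. The identity
strand is the sum of a segment and a pair of vacancies. The algebra $\pA$ is spanned by the
diagrams on a cylinder with $N$ nodes at each end and equally many vacancies at both ends. Its
product is stacking, and its unit is $\Ib$.

The standard module $\stan$ is spanned by link states with $d$ defects, $v$ vacancies and
$\ell=(N-d-v)/2$ arcs. A link state is glued on top of a diagram, and the result is zero if two
defects are joined. A defect crossing the back of the cylinder to the left or right gives
$\omega$ or $\omega^{-1}$. For $d=0$, we define $\omega$ by $\alpha=\omega+\omega^{-1}$.

\subsection{The vertex representation}

Until Proposition~\ref{prop:FH}, we treat $q^{1/2}$ and $\eE^{\ir u}$ as indeterminates. Let
$V$ have the basis $\up,\dn,\vac$ over $\mathbb K=\mathbb R(q^{1/2})$, and write tensors as
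words. A planar tangle with $k$ inputs and $l$ outputs defines a map
$V^{\otimes k}\to V^{\otimes l}$ in the usual way. A vacancy is $\vac$, a through segment
carries $\up$ or $\dn$, an arc between outputs is
\begin{equation}
\epsilon=q^{1/2}\,\up\dn+q^{-1/2}\,\dn\up,
\end{equation}
and an arc between inputs is the transposed form $\langle\,\cdot\,,\cdot\,\rangle$. This turns
$A(u)$ into the $\check R$-matrix of the $15$-vertex model.

As is well known, this representation is faithful. Indeed, bend all nodes to the output side.
The lexicographically first word occurring in a diagram has $\up$ at the start of each arc and
$\dn$ at its end, and this word determines the diagram. We therefore identify planar tangles
with their matrices. The transpose of a tangle is its mirror image, which is again a tangle.

For each planar tangle $\phi$ over $\mathbb K$, there is a tangle $\phi^+$ with
\begin{equation}\label{eq:plus}
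\phi\,\phi^+\phi=\phi .
\end{equation}
To see this, note that a sum of squares in $\mathbb K$ vanishes only if each term does. So
$H=\phi^{\mathsf T}\phi$ satisfies $\ker H^2=\ker H=\ker\phi$. The first equality gives a
polynomial $h$ with $H(1-h(H)H)=0$, and by the second we can take
$\phi^+=h(H)\phi^{\mathsf T}$. Both $\phi^+\phi$ and $1-\phi\phi^+$ are idempotent, with
kernels $\ker\phi$ and $\im\phi$ respectively.

\section{Diagrammatic calculus}\label{sec:calculus}

\subsection{Local relations}

Put $a=-s_{-1}$, $b=s_0$ and $c=s_1$, so that $c=a+\beta b$ and $ac=1-b^2$. Let $x,y$ stand for
$\up$ or $\dn$. As maps from the nodes $(\mathsf e,\mathsf n)$ to the nodes
$(\mathsf s,\mathsf w)$, the face operators are
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
 & \vac\vac & x\vac & \vac y & xy\\ \hline
A(u) & a\,\vac\vac & x\vac+b\,\vac x & \vac y+b\,y\vac & a\,xy+b\langle x,y\rangle\epsilon\\
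B(u) & b\,\vac\vac+\epsilon & a\,\vac x & a\,y\vac
     & a\,xy+\langle x,y\rangle(\vac\vac+b\,\epsilon)
\end{array}
\end{equation}
Composing the entries of this table gives the inversion relations
\begin{equation}\label{eq:inv}
A(u)A(-u)=-s_{-1}s_1,\qquad B(u)B(-\lambda-u)=-s_{-1}s_2 .
\end{equation}
We quote from~\cite{WN93}, where the weights appear as equation (4.4), the Yang-Baxter equation
\begin{equation}\label{eq:YBE}
A_{12}(u)A_{23}(u+u')A_{12}(u')=A_{23}(u')A_{12}(u+u')A_{23}(u).
\end{equation}

Define the triangle $\Delta:V\to V\otimes V$ and the dilute arc $\Omega\in V\otimes V$ by
\begin{equation}
\Delta(x)=x\vac+\vac x,\qquad \Delta(\vac)=\epsilon,\qquad \Omega=\epsilon+\vac\vac .
\end{equation}
If $\epsilon_{ij}\in V^{\otimes3}$ denotes an arc from $i$ to $j$ with the third node vacant,
then
\begin{equation}\label{eq:rot}
(\Delta\otimes1)\Omega=\epsilon_{12}+\epsilon_{13}+\epsilon_{23}=(1\otimes\Delta)\Omega .
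\end{equation}

Let $(F_1|\cdots|F_k)$ be the column with faces $F_1,\dots,F_k$ listed from bottom to top. From
now on, columns and the tangles attached to their sides are multiplied horizontally, with
inputs on the right. The triangle and the arc push through from right to left:
\begin{equation}\label{eq:push}
(A_0|A_1)\,\Delta=s_1\,\Delta\,B_0,\qquad
(B_0|B_1)\,\Delta=-s_{-1}\,\Delta\,A_1,\qquad
(A_0|B_1)\,\Omega=-s_{-1}s_1\,\Omega .
\end{equation}
In the third relation, a vertical identity strand remains on the right of $\Omega$. This
relation is the first identity in \eqref{eq:inv}, redrawn. The second relation is the
reflection of the first, with $u\to-u$. The first states that
$A_{12}(u)A_{23}(u+\lambda)(\Delta\otimes1)=c\,(1\otimes\Delta)B(u)$. The shift
$u\to u+\lambda$ replaces $(a,b)$ by $(-b,c)$, so the three factors on the left act in turn as
\begin{align*}
\vac\vac&\mapsto\epsilon_{12}\mapsto\epsilon_{12}+c\,\epsilon_{13}
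   \mapsto c\,(\epsilon_{12}+\epsilon_{13}+b\,\epsilon_{23}),\\
x\vac&\mapsto x\vac\vac+\vac x\vac\mapsto-b\,x\vac\vac+\vac x\vac+c\,\vac\vac x
   \mapsto ac\,(\vac x\vac+\vac\vac x),\\
\vac y&\mapsto\epsilon y\mapsto-b\,\epsilon y+c\,y\epsilon\mapsto ac\,y\epsilon,\\
xy&\mapsto x\vac y+\vac xy
   \mapsto x\vac y+c\,xy\vac-b\,\vac xy+c\langle x,y\rangle\epsilon_{23}\\
  &\mapsto ac\,(x\vac y+xy\vac)
   +c\langle x,y\rangle(b\,\epsilon_{12}+b\,\epsilon_{13}+\epsilon_{23}).
\end{align*}
In each case, the result is $c\,(1\otimes\Delta)$ applied to the last row of \eqref{eq:table}.

\subsection{Projectors}

For $m,n\ge0$, let $I^{m,n}\subset V^{\otimes(m+n)}$ be spanned by the tensors whose factors
in some adjacent positions $j,j+1$ form an element of $\im\Delta$ if $j\ne m$, or form $\Omega$
if $j=m$. A \emph{Wenzl-Jones projector} $P^{m,n}$ is an idempotent tangle over $\mathbb K$
with kernel $I^{m,n}$. In other words, it annihilates these triangles and this arc, and
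differs from the identity by terms that factor through them. This is the usual characterisation
of the $s\ell(3)$ projectors~\cite{Kup96}, and we use it in place of the explicit formulas
of~\cite{MDPR}. Projectors exist: if $\iota_j$ is the tangle that inserts $\Delta$ or $\Omega$
in positions $j,j+1$, then $\phi=\sum_j\iota_j\iota_j^{\mathsf T}$ has image $I^{m,n}$, and
$1-\phi\phi^+$ will do. By Lemma~\ref{lem:trace}, the transfer tangles do not depend on the
choice. Only the quotients $S^{m,n}=V^{\otimes(m+n)}/I^{m,n}$ matter.

\begin{Lemma}\label{lem:exact}
For $m,n\ge1$, the following sequences are exact:
\begin{subequations}\label{eq:exact}
\begin{gather}
0\to S^{m-1,1}\xrightarrow{\ 1\otimes\Delta\ }S^{m,0}\otimes S^{1,0}\to S^{m+1,0}\to0,
\label{eq:exa}\\
0\to S^{1,n-1}\xrightarrow{\ \Delta\otimes1\ }S^{0,1}\otimes S^{0,n}\to S^{0,n+1}\to0,
\label{eq:exb}\\
0\to S^{m-1,0}\otimes S^{0,n-1}\xrightarrow{\ 1\otimes\Omega\otimes1\ }
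S^{m,0}\otimes S^{0,n}\to S^{m,n}\to0.\label{eq:exc}
\end{gather}
\end{subequations}
\end{Lemma}

\begin{proof}
The labelled maps are well defined, by \eqref{eq:rot} in the first two cases, and their
cokernels are as stated by definition. It remains to show that they are injective.

The space $S^{m,0}=S^{0,m}$ is the degree $m$ part of the skew polynomial ring with relations
$\vac\up=-\up\vac$, $\vac\dn=-\dn\vac$ and $\dn\up=-q\,\up\dn$. Its basis of ordered monomials
has $d_m=\frac12(m+1)(m+2)$ elements. The map in \eqref{eq:exc} sends a pair of monomials
$w\otimes w'$ to $w\vac\otimes\vac w'$ plus terms with fewer vacancies, so it is injective.
Hence
\[
\dim S^{m-1,1}=\dim S^{1,m-1}=3d_{m-1}-d_{m-2}=3d_m-d_{m+1},
\]
which also holds for $m=1$. This is the dimension of the image in \eqref{eq:exa}, and in
\eqref{eq:exb} for $n=m$. So these two maps are injective as well.
\end{proof}

\subsection{Fused face operators}\label{sec:fusedfaces}

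For $m+n\ge1$, write $P=P^{m,n}$ and
$C=C^{m,n}=(A_0|\cdots|A_{m-1}|B_m|\cdots|B_{m+n-1})$. By \eqref{eq:push}, $C$ preserves
$I^{m,n}$, so $PCP=PC$. The fused face operator is
\begin{equation}\label{eq:fused}
\frac{PCP}{s_0s_1\cdots s_{m+n-2}} .
\end{equation}

This is a linear combination of $\eE^{\ir u}$, $1$ and $\eE^{-\ir u}$. Indeed, $A(0)=1$ and
$A(\lambda)=\Delta\Delta^{\mathsf T}$ by \eqref{eq:table}. At $u=0$, the three columns in
\eqref{eq:push} therefore have $\Delta$, $\Delta$ and $\Omega$, respectively, as a left factor.
Thus $PC$ vanishes at $\eE^{\ir u}=q^{-k}$ for $0\le k\le m+n-2$. By \eqref{eq:faces}, the shift
$u\to u+\pi$ changes $C$ to $\pm gCg$, where $g$ is $-1$ to the power of the number of occupied
side nodes. Since $g$ commutes with $P$, $PC$ also vanishes at $\eE^{\ir u}=-q^{-k}$. So the
denominator of \eqref{eq:fused} divides the numerator.

\section{Fused transfer matrices and functional relations}\label{sec:relations}

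\subsection{Transfer tangles}

Let $\rho$ be a planar tangle with $N$ nodes at the top and at the bottom, and equally many
nodes on its two sides. We write $\cl(\rho)$ for the tangle on the cylinder obtained by joining
the sides. The elementary transfer tangles are the closed rows $\Tb^{1,0}(u)=\cl(A(u)^N)$ and
$\Tb^{0,1}(u)=\cl(B(u)^N)$.

In each face operator, only the two tiles of weight $1$ change the occupation of the horizontal
line, and they do so in opposite ways. A closed row thus contains them equally often. They are
also the only tiles that change the number of vacancies between top and bottom. Hence both
transfer tangles lie in $\pA$, and both are multiplied by $\sigma$ under $u\to u+\pi$. For the
same reason, the gauge factors $t^{\pm1}$ attached to these tiles in~\cite{MDPR} cancel.

The elementary transfer tangles commute for all spectral parameters, by the standard
argument~\cite{Baxter}. If an outer line of \eqref{eq:YBE} is drawn vertically, the equation
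exchanges two rows of type $A$ by means of a matrix $A$. If the middle line is drawn
vertically, it exchanges rows of types $A$ and $B$ by means of a matrix $B$. These matrices are
generically invertible by \eqref{eq:inv}. The case of two rows of type $B$ follows by
reflection.

\subsection{Fused transfer tangles and fusion hierarchy}

The fused transfer tangle $\Tb^{m,n}(u)$ is the closed row of $N$ face operators
\eqref{eq:fused}. We also set $\Tb^{0,0}_k=f_{k-1}\Ib$.

\begin{Proposition}\label{prop:FH}
For $m,n\ge1$,
\begin{subequations}\label{eq:FH}
\begin{align}
\Tb^{m,0}_0\Tb^{1,0}_m&=f_m\Tb^{m-1,1}_0+f_{m-1}\Tb^{m+1,0}_0,\label{eq:FHa}\\
\Tb^{0,1}_0\Tb^{0,n}_1&=\sigma f_{-1}\Tb^{1,n-1}_1+f_0\Tb^{0,n+1}_0,\label{eq:FHb}\\
\Tb^{m,0}_0\Tb^{0,n}_m&=f_{m-1}\Tb^{m,n}_0+\sigma\,\Tb^{m-1,0}_0\Tb^{0,n-1}_{m+1}.
\label{eq:FHc}
\end{align}
\end{subequations}
The $\Tb^{m,n}(u)$ are regular at every $\lambda$ with $\sin\lambda\neq0$. They are commuting
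elements of $\pA$, are Laurent polynomials in $\eE^{\ir u}$ with exponents in $[-N,N]$, and
satisfy $\Tb^{m,n}(u+\pi)=\sigma\Tb^{m,n}(u)$.
\end{Proposition}

The proof is in Appendix~\ref{app:FH}. From here on, $\lambda$ is a number with
$\sin\lambda\ne0$.

\subsection{$T$-system and $Y$-system}

Let $\mathcal R$ be the commutative algebra generated by the $\Tb^{m,n}_k$ over the rational
functions of $\eE^{\ir u}$. Define vectors $\psi_k\in\mathcal R^3$, $k\in\mathbb Z$, by
\begin{equation}\label{eq:rec}
f_k\,\psi_k=\Tb^{1,0}_k\psi_{k+1}-\Tb^{0,1}_k\psi_{k+2}+\sigma f_{k-1}\,\psi_{k+3},
\qquad (\psi_0,\psi_1,\psi_2)=\mathrm{diag}(1,1,f_{-1}).
\end{equation}
The recursion runs in both directions because the $f_k$ are invertible in $\mathcal R$. The
subscript on $\psi_k$ is only a label, not a shift of $u$. We write
$[i,j,k]=\det(\psi_i,\psi_j,\psi_k)$.

\begin{Proposition}\label{prop:det}
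For $m,n\ge0$ and $k\in\mathbb Z$,
\begin{equation}\label{eq:det}
\Tb^{m,n}_k=\sigma^{k+m+n}\,[k,\ k+m+1,\ k+m+n+2].
\end{equation}
If \eqref{eq:det} is used to define $\Tb^{m,n}_k$ for negative $m$ or $n$, then for all
$m,n,j\in\mathbb Z$,
\begin{subequations}\label{eq:TT}
\begin{align}
\Tb^{m,0}_0\Tb^{m-j,0}_{j+1}&=f_m\Tb^{j,m-j}_0+\Tb^{m+1,0}_0\Tb^{m-1-j,0}_{j+1},
\label{eq:TTa}\\
\Tb^{0,n}_0\Tb^{0,n+j}_1&=\sigma^nf_{-1}\Tb^{n,j}_1+\Tb^{0,n+1+j}_0\Tb^{0,n-1}_1.
\label{eq:TTb}
\end{align}
\end{subequations}
\end{Proposition}

The proof is in Appendix~\ref{app:T}. By antisymmetry of the determinant, the extension to
negative labels is the one used in~\cite{MDPR}, namely $\Tb^{-1,n}=\Tb^{m,-1}=0$ and
\begin{equation}
\Tb^{m,n}_k=-\Tb^{-m-2,m+n+1}_{k+m+1}=-\sigma^{n+1}\Tb^{m+n+1,-n-2}_k .
\end{equation}
In particular, the subscript on $\Tb$ is still a shift of $u$. The two four-term recursions
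of~\cite{MDPR} are \eqref{eq:rec}, inserted in the first or the last column of \eqref{eq:det}.

The $T$-system is the case $j=0$ of \eqref{eq:TT}. To pass to the $Y$-system, put
\begin{equation}
\tb^m_0=\frac{\Tb^{m+1,0}_0\Tb^{m-1,0}_1}{f_m\Tb^{0,m}_0},\qquad
\tbt^n_0=\sigma^n\frac{\Tb^{0,n+1}_0\Tb^{0,n-1}_1}{f_{-1}\Tb^{n,0}_1}.
\end{equation}
As in~\cite{MDPR}, an equation containing quotients of tangles stands for the equation with
the denominators cleared. The $T$-system says that
\begin{equation}\label{eq:1+t}
\Ib+\tb^m_0=\frac{\Tb^{m,0}_0\Tb^{m,0}_1}{f_m\Tb^{0,m}_0},\qquad
\Ib+\tbt^n_0=\sigma^n\frac{\Tb^{0,n}_0\Tb^{0,n}_1}{f_{-1}\Tb^{n,0}_1}.
\end{equation}
Substituting these products gives the $Y$-system
\begin{equation}\label{eq:Y}
\tb^m_0\tb^m_1=\frac{(\Ib+\tb^{m+1}_0)(\Ib+\tb^{m-1}_1)}{\Ib+(\tbt^m_0)^{-1}},\qquad
\tbt^n_0\tbt^n_1=\frac{(\Ib+\tbt^{n+1}_0)(\Ib+\tbt^{n-1}_1)}{\Ib+(\tb^n_1)^{-1}}.
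\end{equation}

\subsection{Closure relations at roots of unity}

Now let $\lambda=\pi(p'-p)/p'$, with $1\le p<p'$ coprime. Then
\begin{equation}\label{eq:per}
f_{k+p'}=\nu f_k,\qquad \Tb^{m,n}_{k+p'}=\nu\,\Tb^{m,n}_k,\qquad \nu=\sigma^{p'-p},
\end{equation}
so $k\mapsto\psi_{k-p'}$ also solves the recursion in \eqref{eq:rec}. The matrix $M$ over
$\mathcal R$ that sends the basis $\psi_0,\psi_1,\psi_2$ to
$\psi_{-p'},\psi_{1-p'},\psi_{2-p'}$ therefore satisfies
\begin{equation}\label{eq:M}
M\psi_k=\psi_{k-p'}\quad(k\in\mathbb Z),\qquad
\det M=\frac{[-p',1-p',2-p']}{[0,1,2]}=\sigma^{p'}\nu=\sigma^p .
\end{equation}

\begin{Proposition}\label{prop:clo}
The elements $\Jb=\sigma^{p'-p}\tr M$ and $\Kb=\sigma^{p'}\tr M^{-1}$ are independent of $u$.
For all $j,k\in\mathbb Z$,
\begin{subequations}\label{eq:genclo}
\begin{align}
\Tb^{p'+j,k}_0&=\Tb^{p'-j-2,j+k+1}_{j+1}-\sigma^{k+1}\Tb^{p'-j-k-3,j}_{j+k+2}
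   +\Jb\,\Tb^{j,k}_0,\label{eq:gencloa}\\
\Tb^{k,p'+j}_0&=\sigma^{j+1}\Tb^{j+k+1,p'-j-2}_0-\sigma^{j+k}\Tb^{j,p'-j-k-3}_{k+1}
   +\Kb\,\Tb^{k,j}_0.\label{eq:genclob}
\end{align}
\end{subequations}
In particular,
\begin{equation}\label{eq:clo}
\Tb^{p',0}_0=\Tb^{p'-2,1}_1-\sigma\,\Tb^{p'-3,0}_2+f_{-1}\Jb,\qquad
\Tb^{0,p'}_0=\sigma\,\Tb^{1,p'-2}_0-\Tb^{0,p'-3}_1+f_{-1}\Kb .
\end{equation}
On $\stan$, the traces $\tr M^{\pm1}$ act as the scalars
$\xi_1^{\pm1}+\xi_2^{\pm1}+\xi_3^{\pm1}$, where
\begin{equation}\label{eq:xi}
\xi_1=\omega^{p'}(-1)^{p(\ell+d)},\qquad \xi_2=(-1)^{pv},\qquad
\xi_3=\omega^{-p'}(-1)^{p\ell}.
\end{equation}
\end{Proposition}

The proof is in Appendix~\ref{app:clo}. In~\cite{MDPR}, $\Jb$ and $\Kb$ are written in terms of
the braid tangles
$\Tb^{m,n}_\infty=\lim_{u\to\ir\infty}\gamma^{m+2n}\,\Tb^{m,n}_0/f_{m+n-1}$, where
$\gamma=\eE^{\ir N(\pi-\lambda)/3}$. Since $f_{k+1}/f_k\to\sigma\gamma^3$, the limit of
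\eqref{eq:clo} recovers these expressions:
\begin{equation}
\nu\gamma^{p'}\Jb=\Tb^{p',0}_\infty+\Tb^{p'-3,0}_\infty-\Tb^{p'-2,1}_\infty,\qquad
\nu\gamma^{2p'}\Kb=\Tb^{0,p'}_\infty+\Tb^{0,p'-3}_\infty-\Tb^{1,p'-2}_\infty .
\end{equation}

\subsection{Closure of the $Y$-system}

Four tangles enter the closure of the $Y$-system:
\begin{equation}\label{eq:abcd}
\ab_k=\Tb^{p'-1,0}_k,\qquad \bb_k=\sigma\,\Tb^{0,p'-2}_k,\qquad
\cb_k=\Tb^{p'-2,0}_{k+1},\qquad \db_k=\Tb^{0,p'-1}_k .
\end{equation}

\begin{Proposition}\label{prop:cloY}
We have
\begin{subequations}\label{eq:quartic}
\begin{align}
(\ab_0\db_0-\bb_0\cb_0)(\ab_1\db_0-\bb_1\cb_0)&=f_{p'-1}\det(\db_0+\cb_0M),
\label{eq:quartica}\\
(\ab_1\db_1-\bb_1\cb_1)(\ab_1\db_0-\bb_1\cb_0)&=\sigma^{p'-1}f_{-1}\det(\ab_1+\bb_1M^{-1}).
\label{eq:quarticb}
\end{align}
\end{subequations}
\end{Proposition}

The proof is in Appendix~\ref{app:cloY}. By \eqref{eq:M}, the two determinants are the
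homogeneous forms of the cubics
\begin{subequations}
\begin{align}
\chi(X)&=\det(1+XM)=\Ib+\sigma^{p'-p}\Jb X+\sigma^{p'-p}\Kb X^2+\sigma^pX^3,\\
\tilde\chi(X)&=\det(1+XM^{-1})=\Ib+\sigma^{p'}\Kb X+\sigma^{p'}\Jb X^2+\sigma^pX^3 .
\end{align}
\end{subequations}
On $\stan$, these factorise as $\prod_i(1+\xi_iX)$ and $\prod_i(1+\xi_i^{-1}X)$. Put
\begin{equation}
\xb_0=\frac{\cb_0}{\db_0},\qquad \xbt_0=\frac{\bb_0}{\ab_0},\qquad
\yb_0=-\xb_0\xbt_0,\qquad \zb_0=-\xb_0\xbt_1 .
\end{equation}
By \eqref{eq:1+t}, the identities \eqref{eq:quartic} are the closure relations
\begin{equation}\label{eq:cloY}
\Ib+\tb^{p'-1}_0=\frac{\chi(\xb_0)}{(\Ib+\yb_0)(\Ib+\zb_0)},\qquad
\Ib+\tbt^{p'-1}_0=\frac{\tilde\chi(\xbt_1)}{(\Ib+\yb_1)(\Ib+\zb_0)} .
\end{equation}
Equations \eqref{eq:1+t} and \eqref{eq:per} also give
\begin{equation}\label{eq:xx}
\xb_0\xb_1=\sigma^p\,\xbt_1\,\frac{\Ib+\tb^{p'-2}_1}{\Ib+\tbt^{p'-1}_0},\qquad
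\xbt_0\xbt_1=\sigma^p\,\xb_0\,\frac{\Ib+\tbt^{p'-2}_0}{\Ib+\tb^{p'-1}_0},
\end{equation}
and by definition $\yb_0\yb_1=(\xb_0\xb_1)(\xbt_0\xbt_1)$ and
$\zb_0\zb_1=(\xb_0\xb_1)(\xbt_1\xbt_2)$. Once \eqref{eq:cloY} is substituted, these relations
and \eqref{eq:Y} form a finite $Y$-system for $\xb,\xbt,\yb,\zb$ and the $\tb^m,\tbt^m$ with
$1\le m\le p'-2$.\footnote{Written out in the $\Tb^{m,n}$, the relations \eqref{eq:cloY} are
exactly the closure relations of~\cite{MDPR}. In the factorised rewriting that follows them
there, $\xbt$ is defined with $-1$ in place of $\sigma$, and the product relations carry
different overall signs. The signs given here are the ones that the unfactorised relations
imply.}

\section{Conclusion}\label{sec:conclusion}

All the functional relations of the $A_2^{(1)}$ loop model are contained in the determinant
formula \eqref{eq:det}. The tangles $\Jb$ and $\Kb$ are, up to sign, the traces of the
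monodromy and of its inverse. The phases $\eE^{\ir\Lambda_i}$, introduced in~\cite{MDPR} to
factorise the closed $Y$-system, are its eigenvalues $\xi_i$. As the relations hold in $\pA$,
they hold in each of its representations, including the twisted $15$-vertex model, whether or
not the transfer matrices are diagonalisable.

Apart from the values \eqref{eq:xi}, the proofs of Propositions~\ref{prop:det}
to~\ref{prop:cloY} use no diagrams. They apply to any commuting family with the hierarchy,
polynomiality and periodicity of Proposition~\ref{prop:FH}. We have not revisited the RSOS
models, whose fusion and truncation relations are quoted in~\cite{MDPR} from~\cite{ZP95}. It
would be natural to try the same approach on the dilute $A_2^{(2)}$ models
of~\cite{MDP19,BMDSA}.

\appendix

\section{Proofs of the functional relations}\label{app:proofs}

\subsection{Fusion hierarchy}\label{app:FH}

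A tangle $\phi$ attached to one side of $\rho$ can be slid around the cylinder, so
$\cl(\phi\rho)=\cl(\rho\phi)$. Like a trace, $\cl$ is therefore additive in exact sequences.
In the next lemma, $P$, $Q$, $Q'$ and $\iota$ are planar tangles over $\mathbb K$, and the
first three are idempotent.

\begin{Lemma}\label{lem:trace}
\textup{(i)} If $\rho$ preserves $\ker P$, then $\cl(P\rho)$ depends on $P$ only through
$\ker P$.

\textup{(ii)} Suppose that $\rho$ preserves $\ker Q$, that $\rho'$ preserves $\ker Q'$, and
that
\[
\rho\,\iota=\iota\,\rho',\qquad \ker P=\ker Q+\im\iota,\qquad \ker Q'=\ker(Q\iota).
\]
Then $\cl(Q\rho)=\cl(P\rho)+\cl(Q'\rho')$.
\end{Lemma}

\begin{proof}
(i) If $\tilde P$ is another idempotent tangle with the same kernel, then $\tilde PP=\tilde P$
and $P\rho\tilde P=P\rho$. So
$\cl(\tilde P\rho)=\cl(\tilde PP\rho)=\cl(P\rho\tilde P)=\cl(P\rho)$.

(ii) Put $\phi=Q\iota$, take $\phi^+$ as in \eqref{eq:plus}, and split
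$Q=(1-\phi\phi^+)Q+\phi\phi^+Q$. The first term is idempotent with kernel $\ker Q+\im\iota$,
which $\rho$ preserves. By (i), it contributes $\cl(P\rho)$. Since $Q\rho Q=Q\rho$, the second
term contributes
\[
\cl(\phi^+Q\rho\,Q\iota)=\cl(\phi^+Q\rho\,\iota)=\cl(\phi^+\phi\,\rho')=\cl(Q'\rho'),
\]
where the last step is (i) again.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:FH}]
Let $\Theta^{m,n}_0=\cl\big(P^{m,n}(C^{m,n})^N\big)$ and $\Theta^{0,0}=\Ib$. As $PCP=PC$, we
have $\Theta^{m,n}_0=f_0\cdots f_{m+n-2}\,\Tb^{m,n}_0$ for $m+n\ge1$. Apply
Lemma~\ref{lem:trace}(ii) to each sequence in \eqref{eq:exact}. Here $\iota$ is the labelled
map, and $Q'$, $Q$, $P$ are the projectors, or tensor products of projectors, for the three
terms in order. The row $\rho$ consists of $N$ columns $C^{m+1,0}$, $C^{0,n+1}$ or $C^{m,n}$.
The row $\rho'$, with its scalar factor, is obtained by using \eqref{eq:push} once in each
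column. This gives
\begin{align*}
\Theta^{m,0}_0\Theta^{1,0}_m&=\Theta^{m+1,0}_0+f_m\,\Theta^{m-1,1}_0,\\
\Theta^{0,1}_0\Theta^{0,n}_1&=\Theta^{0,n+1}_0+\sigma f_{-1}\,\Theta^{1,n-1}_1,\\
\Theta^{m,0}_0\Theta^{0,n}_m&=\Theta^{m,n}_0
   +\sigma f_{m-2}f_m\,\Theta^{m-1,0}_0\Theta^{0,n-1}_{m+1}.
\end{align*}
Cancelling the common factors $f_k$ yields \eqref{eq:FH}.

Polynomiality and the bound on the exponents follow from Section~\ref{sec:fusedfaces}. For
$m+n\ge2$, \eqref{eq:FH} expresses some $f_k\Tb^{m,n}_0$ in terms of tangles with smaller
$m+n$. So commutativity, periodicity and membership of $\pA$ pass from the elementary tangles
to all the others. So does regularity in $\lambda$: the leading coefficient of $f_k$ in
$\eE^{\ir u}$ is $q^{kN}(q-q^{-1})^{-N}$, so long division by $f_k$ creates no pole where
$\sin\lambda\ne0$.
\end{proof}

\subsection{Determinant formula and $T$-system}\label{app:T}

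\begin{proof}[Proof of Proposition~\ref{prop:det}]
Take the determinant of \eqref{eq:rec} with two of $\psi_{k+1},\psi_{k+2},\psi_{k+3}$. The
first two give $f_k[k,k+1,k+2]=\sigma f_{k-1}[k+1,k+2,k+3]$. Starting from $[0,1,2]=f_{-1}$ and
then using the other two pairs, we find
\[
[k,k+1,k+2]=\sigma^kf_{k-1},\quad [k,k+2,k+3]=\sigma^{k+1}\Tb^{1,0}_k,\quad
[k,k+1,k+3]=\sigma^{k+1}\Tb^{0,1}_k .
\]
This is \eqref{eq:det} for $m+n\le1$. The Pl\"ucker relation
$[h,i,k][h,j,l]=[h,i,j][h,k,l]+[h,i,l][h,j,k]$ holds over any commutative ring. Three of its
instances are
\begin{align*}
[0,m{+}1,m{+}2]\,[j{+}1,m{+}2,m{+}3]
 &=[m{+}1,m{+}2,m{+}3]\,[0,j{+}1,m{+}2]\\
 &\quad+[0,m{+}2,m{+}3]\,[j{+}1,m{+}1,m{+}2],\\
[0,1,n{+}2]\,[1,2,n{+}j{+}3]
 &=[0,1,2]\,[1,n{+}2,n{+}j{+}3]+[0,1,n{+}j{+}3]\,[1,2,n{+}2],\\
[0,m{+}1,m{+}2]\,[m,m{+}1,m{+}n{+}2]
 &=[m,m{+}1,m{+}2]\,[0,m{+}1,m{+}n{+}2]\\
 &\quad+[0,m,m{+}1]\,[m{+}1,m{+}2,m{+}n{+}2].
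\end{align*}
Term by term, they say that the right side of \eqref{eq:det} satisfies \eqref{eq:TTa},
\eqref{eq:TTb} and \eqref{eq:FHc}. The same holds after a common shift of all labels. Now
\eqref{eq:FHa} is the case $j=m-1$ of \eqref{eq:TTa}, and \eqref{eq:FHb} is the case $n=1$ of
\eqref{eq:TTb}. So both sides of \eqref{eq:det} solve the hierarchy. The hierarchy determines
its solution from the terms with $m+n\le1$, so the two sides are equal.
\end{proof}

\subsection{Closure of the fusion hierarchy}\label{app:clo}

\begin{proof}[Proof of Proposition~\ref{prop:clo}]
Applying a matrix to each column of a determinant in turn, and summing, multiplies the
determinant by the trace of the matrix. For $M$ and $M^{-1}$, with $l=j+k+2$, this gives
\begin{align*}
\tr M\,[0,j{+}1,l]&=[-p',j{+}1,l]-[j{+}1{-}p',0,l]+[l{-}p',0,j{+}1],\\
\tr M^{-1}\,[0,k{+}1,l]&=[0,k{+}1,l{+}p']-[0,l,k{+}1{+}p']+[k{+}1,l,p'].
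\end{align*}
Multiply the first line by $\nu\sigma^l$ and the second by $\sigma^{l+p'}$. By \eqref{eq:det}
and \eqref{eq:per}, the results are \eqref{eq:gencloa} and \eqref{eq:genclob}.

Shifting all labels by one gives the same relations with all subscripts raised by one, and
with the \emph{same} $\Jb$ and $\Kb$. By \eqref{eq:clo} and its shifted version, both
$f_{-1}\Jb$ and $f_0\Jb$ are Laurent polynomials with exponents in $[-N,N]$. But $f_{-1}$ and
$f_0$ have no common zero. The coefficient of any diagram in $\Jb$ is thus a rational function
of $\eE^{\ir u}$ with no pole, even at $0$ or $\infty$, and so is constant. The same argument
applies to $\Kb$.

It remains to evaluate these constants on $\stan$, which we do at $u\to\ir\infty$. Put
$\zeta=-q$, the limit of $-s_{-1}/s_0$. In the limit of $A/s_0$ and $B/s_0$, the tiles of
weight $1$ drop out, so the horizontal line of a closed row is entirely vacant or entirely
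occupied. Hence
\[
\Tb^{1,0}_k/f_k\to\zeta^v+\Fb,\qquad \Tb^{0,1}_k/f_k\to\zeta^{N-v}+\zeta^v\Fb,\qquad
\sigma f_{k-1}/f_k\to\zeta^N,
\]
where $\Fb$ is the closed row with $\tile{we}$ under each vacancy and
$\zeta\tile{wn,se}+\tile{ws,ne}$ under each occupied node. The latter is a multiple of
Kauffman's crossing~\cite{Kau87}. Since $\zeta^2+\beta\zeta+1=0$, each arc of a link state,
innermost first, passes through the row with a factor $\zeta$. Under the defects, any
configuration using both tiles joins two defects. The two remaining configurations move all
defects one step left or right, and contribute $\omega\zeta^d+\omega^{-1}$. For $d=0$, a
non-contractible loop remains instead, with the same weight. Thus $\Fb=\mu_1+\mu_3$, and the
three limits above are the elementary symmetric functions of
\[
\mu_1=\omega\zeta^{\ell+d},\qquad \mu_2=\zeta^v,\qquad \mu_3=\omega^{-1}\zeta^{\ell}.
\]
Finally, write \eqref{eq:rec} as
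$(\psi_k,\psi_{k+1},\psi_{k+2})=(\psi_{k+1},\psi_{k+2},\psi_{k+3})L_k$ with a companion matrix
$L_k$. Then $M$ is conjugate to $L_{p'-1}\cdots L_0$, and all the $L_k$ tend to one matrix with
eigenvalues $\mu_1,\mu_2,\mu_3$. So $\tr M^{\pm1}=\sum_i\mu_i^{\pm p'}$. Since
$\zeta^{p'}=(-1)^p$, we have $\mu_i^{p'}=\xi_i$.
\end{proof}

\subsection{Closure of the $Y$-system}\label{app:cloY}

\begin{proof}[Proof of Proposition~\ref{prop:cloY}]
Write $r=p'$. By \eqref{eq:det}, the tangles $\ab_k,\bb_k,\cb_k,\db_k$ are $\sigma^{k+r+1}$
times
\[
[k,k{+}r,k{+}r{+}1],\qquad [k,k{+}1,k{+}r],\qquad [k{+}1,k{+}r,k{+}r{+}1],\qquad
[k,k{+}1,k{+}r{+}1].
\]
These are the four minors of $\psi_k,\psi_{k+1},\psi_{k+r},\psi_{k+r+1}$, so Cramer's rule
gives
\begin{equation}\label{eq:cramer}
\cb_k\psi_k+\db_k\psi_{k+r}=\ab_k\psi_{k+1}+\bb_k\psi_{k+r+1}.
\end{equation}
By \eqref{eq:M} and \eqref{eq:cramer}, the matrix $\db_0+\cb_0M$ sends
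$\psi_r,\psi_{r+1},\psi_{r+2}$ to
\[
\ab_0\psi_1+\bb_0\psi_{r+1},\qquad \cb_0\psi_1+\db_0\psi_{r+1},\qquad
\cb_0\psi_2+\db_0\psi_{r+2}.
\]
The first two are combinations of $\psi_1$ and $\psi_{r+1}$, so the determinant factorises:
\begin{align*}
\sigma^rf_{r-1}\det(\db_0+\cb_0M)
&=(\ab_0\db_0-\bb_0\cb_0)\big(\db_0[1,r{+}1,r{+}2]-\cb_0[1,2,r{+}1]\big)\\
&=\sigma^r(\ab_0\db_0-\bb_0\cb_0)(\ab_1\db_0-\bb_1\cb_0).
\end{align*}
This is \eqref{eq:quartica}. Likewise, $\ab_1+\bb_1M^{-1}$ sends $\psi_0,\psi_1,\psi_2$ to
\[
\ab_1\psi_0+\bb_1\psi_r,\qquad \ab_1\psi_1+\bb_1\psi_{r+1},\qquad
\cb_1\psi_1+\db_1\psi_{r+1},
\]
and therefore
\begin{align*}
f_{-1}\det(\ab_1+\bb_1M^{-1})
&=(\ab_1\db_1-\bb_1\cb_1)\big(\ab_1[0,1,r{+}1]-\bb_1[1,r,r{+}1]\big)\\
&=\sigma^{r+1}(\ab_1\db_1-\bb_1\cb_1)(\ab_1\db_0-\bb_1\cb_0).
\end{align*}
This is \eqref{eq:quarticb}.
\end{proof}

\end{document}
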